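# Dynamic Resource Allocation: Tempered Bid Prices and Dimension-Free Near-Optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study dynamic resource allocation with $T$ i.i.d. requests, $d$ resources and $m$ actions per request. Regret against the hindsight optimum is understood for several special classes of request distributions, each with its own analysis. We treat all distributions at once, assuming only that rewards and consumptions are bounded and that positive consumptions are bounded away from zero. Our main result is a polynomial-time bid-price policy whose regret is at most $O(\log m\log^2T)$ times the optimal online regret at the hardest smaller budget and horizon, plus an additive term. The factor depends on neither the distribution nor the number of resources. When each request consumes a bounded total amount, the additive term is $d$ times a polylogarithm. The policy averages shadow prices over simulated futures, but it samples each price from a Gibbs distribution instead of optimizing the dual. A lower bound valid at every budget shows that the dispersion of these prices determines the optimal regret up to errors of the same kind. We also show that the RAMS policy of Besbes, Kanoria and Kumar can be worse than optimal by a factor $\Omega(d)$. Finally, we extend their spectrum of regret rates from one resource to order fulfillment with any number of warehouses, with sharp logarithmic factors.

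## 1. Introduction

In dynamic resource allocation, requests arrive one at a time and must be served from fixed budgets or turned away. Network revenue management, order fulfillment and the multisecretary problem all have this form. A policy is judged by its *regret*, the expected reward it loses against a decision maker who sees all requests in advance.

The best achievable regret is sensitive to the request distribution. It is bounded when there are a few types, and logarithmic for sufficiently regular continuous types. Besbes, Kanoria and Kumar (2025), henceforth BKK, showed that even with one resource every exponent between $0$ and $1/2$ occurs. They asked which features of a distribution govern regret, and whether a single algorithm can be near-optimal without being tuned to those features.

Their candidate, RAMS, takes the action with the best average hindsight value over simulated futures. They proved that RAMS inherits the guarantee of any policy whose loss is small *in every period and at every budget*. This leaves open whether such a policy exists whenever small regret is achievable. Later work has enlarged the list of distributions that can be analyzed, but it still proceeds class by class.

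We therefore ask: *(i) What determines the optimal regret of an arbitrary distribution? (ii) Can one efficient policy come close to it, even in a large network? (iii) Is RAMS such a policy?* We make four contributions.

*(i) Driver of regret.* We define the *price dispersion*, the Jensen gap of a randomized hindsight shadow price. It lower-bounds the regret of every policy, for every distribution, budget and horizon (Theorem 1). Its largest value over subproblems characterizes the largest optimal regret over subproblems, up to logarithmic factors and an additive term (Corollary 1).

*(ii) Unifying algorithm.* Our main result (Theorem 2) is that a polynomial-time policy, Tempered Bid Prices (TBP), satisfies

$$\mathrm{Regret}(B,T;\mathsf{TBP})\le O(\log m\,\log^2T)\,\Big[\overline{\mathrm{Regret}}(B,T)+d\,(L+\log m)\Big].$$

Here $L$ bounds the total consumption of one action, and $\overline{\mathrm{Regret}}(B,T)$ is the largest optimal online regret over budgets at most $B$ and horizons at most $T$. The hidden constant is universal. No density, finite-support or nondegeneracy condition is needed.

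*(iii) Limits of RAMS.* The same guarantee is false for RAMS. On an accept/reject network it has regret $\Omega(\sqrt T)$, although regret $O(\sqrt T/d)$ is achievable in every subproblem (Proposition 1).

*(iv) Many warehouses.* In online matching, suppose that a ball of radius $z$ centered in the support has probability at least of order $z^p$. Arbitrary gaps are allowed. Then TBP has regret $\tilde O(T^{\frac12-\frac1{2p}})$ for any fixed number of warehouses, and our bound is tight including its logarithms (Theorem 3).

### 1.1. Related Literature

Bounded regret for finitely many types is due to Arlotto and Gurvich (2019), Bumpensanti and Wang (2020), and Vera and Banerjee (2021). Logarithmic or nearly logarithmic bounds for regular continuous models appear in Lueker (1998), Li and Ye (2022), and Bray (2025).

The closest work addresses degeneracy and thin mass. Jiang, Ma and Zhang (2025) obtain $O(\log^2T)$ regret for finitely many consumption vectors and reward densities bounded below. Chen and Wang (2025) recover the BKK exponents for gap-free online linear programs. Zhang (2026b) does so for a RAMS-type policy with random sizes along finitely many consumption directions. Zhang (2026a) proves that the logarithmic factors in BKK's bounds for gapped distributions are necessary. These papers establish optimality by exhibiting a hard member of a class. We compare with the optimal policy for the distribution at hand.

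Averaging shadow prices over scenarios goes back to Talluri and van Ryzin (1999). Our upper bound follows the compensated coupling of Vera and Banerjee (2021), with a smoothed hindsight value. For one resource, the Jensen gap of the exact hindsight price appears as the one-step slack in Zhang (2026a).

We also use ideas from other fields. Log-partition potentials are standard in online learning (Vovk 1990), as is combining a potential with simulated futures (Rakhlin et al. 2012). Agrawal and Devanur (2015) apply online learning to resource prices. Our price distribution is the exponential mechanism of McSherry and Talwar (2007), and Abernethy et al. (2019) use this kind of stability to bound regret. Lemma 2(b) is a standard annealing estimate (cf. Kalai and Vempala 2006). Lemma 3 is in the spirit of reverse hypercontractivity (Mossel et al. 2013), and its proof uses superadditivity of relative entropy as in Raz (1998).

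**Organization of the paper.** Section 2 gives the model and Section 3 the lower bound. Section 4 treats RAMS and TBP. Section 5 covers order fulfillment, and Section 6 concludes. The proofs are in the appendix.

## 2. Model

There are $d$ resources with initial budget $B\in\mathbb R_+^d$. Requests $\theta_1,\dots,\theta_T$ are drawn independently from a known distribution $F$ on an arbitrary measurable space. After seeing $\theta_t$, the decision maker chooses one of $m\ge2$ actions. Action $a$ earns $r(\theta_t,a)\in[0,1]$ and consumes $c(\theta_t,a)\in\mathbb R_+^d$. A null action earns and consumes nothing. Policies are non-anticipating and may randomize. Their total consumption must not exceed $B$.

**Assumption 1.** Every positive entry of $c(\theta,a)$ is at least $1$, and $\|c(\theta,a)\|_1\le L$ for some $L\ge1$.

After a change of units, this says that positive consumptions are bounded above and away from zero. It plays the role of the bounded-compensation hypothesis in BKK's Theorem 3. We assume without loss of generality that $B_i\le LT$, since a larger budget never binds.

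*Network revenue management.* Requests are accepted or rejected, so $m=2$. With unit consumptions, $L$ is the largest number of legs in an itinerary.

*Online matching (order fulfillment).* A request is a vector $r\in[0,1]^d$. Action $i\in\{1,\dots,d\}$ earns $r_i$ and uses one unit of resource $i$. Here $m=d+1$ and $L=1$. The case $d=1$ is the multisecretary problem.

Let $V^{\rm hs}(b,S)$ be the largest reward of a feasible assignment of actions to a list $S$ of requests under budget $b$. The regret $\mathrm{Regret}(B,T;\pi)$ of a policy $\pi$ is $\mathbb E\,V^{\rm hs}(B,(\theta_1,\dots,\theta_T))$ minus the expected reward of $\pi$. Its infimum over policies is $\mathrm{Regret}(B,T)$. As in BKK, optimality is measured in the worst case over budgets. Our benchmark is

$$\overline{\mathrm{Regret}}(B,T)=\sup\{\mathrm{Regret}(b,n):\ 0\le b\le B,\ 1\le n\le T\},$$

with $F$ held fixed. Throughout we write

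$$h=\log_2(2m),\qquad \tau=4\max\{L,h\},\qquad \kappa_n=\ln(2n+1).$$

Note that $\tau\ge8$ and $\sum_{n\le T}1/n\le\kappa_T$. The positive and negative parts of a vector $b$ are $b^+$ and $b^-$.

## 3. Fundamental Limits on Achievable Performance

### 3.1. Tempered Shadow Prices

For a price vector $\lambda\in[0,1]^d$, define the surplus of a request and the loss of an action by

$$\phi_\theta(\lambda)=\max_a\{r(\theta,a)-\lambda\cdot c(\theta,a)\},\qquad \ell_\theta(a,\lambda)=\phi_\theta(\lambda)-r(\theta,a)+\lambda\cdot c(\theta,a).$$

Then $0\le\phi_\theta\le1$ and $0\le\ell_\theta\le2L$. Put $f(\lambda)=\mathbb E_{\theta\sim F}\,\phi_\theta(\lambda)$. For $b\in\mathbb R^d$ and a list $S$, the hindsight dual objective is

$$D_{b,S}(\lambda)=\lambda\cdot b+\sum_{\theta\in S}\phi_\theta(\lambda).$$

An ordinary shadow price minimizes $D_{b,S}$. It may be far from unique, and a single request can move it a long way. We sample a price instead.

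**Definition 1 (Price dispersion).** Let $\mu_{b,S}$ be the distribution on $[0,1]^d$ with density proportional to $e^{-D_{b,S}(\lambda)/\tau}$. Let $\nu_{b,n}$ be the law of $\lambda\sim\mu_{b,S}$ when $S$ consists of $n-1$ independent draws from $F$. The *price dispersion* is

$$J_n(b)=\mathbb E_{\theta\sim F}\ \min_a\ \mathbb E_{\lambda\sim\nu_{b,n}}\ell_\theta(a,\lambda)=\mathbb E_{\nu_{b,n}}f(\lambda)-f\big(\mathbb E_{\nu_{b,n}}\lambda\big).$$

The two expressions agree because $r-\lambda\cdot c$ is affine in $\lambda$. Thus $J_n(b)$ is the cost of acting on one request before its price is known. In the multisecretary problem,

$$J_n(b)=\int\min\{\mathbb E(\lambda-v)^+,\ \mathbb E(v-\lambda)^+\}\,dF(v).$$

Price uncertainty is therefore harmless inside a gap of $F$. It matters only for requests whose best action it changes.

### 3.2. A Lower Bound for Every Distribution

**Theorem 1 (Universal lower bound).** *For every $F$, every $n\ge1$ and every $b\in\mathbb R^d$,*

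$$\mathrm{Regret}(b^+,n)\ \ge\ \frac{n\,J_n(b)}{20\,h\,\kappa_n}-2d\tau .$$

*Discussion of Theorem 1.* By duality, the regret of any policy is at least the sum of its losses at the tempered hindsight price, less $O(d\tau)$. A policy might hope to reduce these losses by learning the price from early arrivals. However, the price depends on all arrivals symmetrically and on each one only weakly. We show that the first $n/(4h\kappa_n)$ arrivals can then reduce the expected loss by at most a constant factor. The argument tracks one scalar loss per action and never estimates the price vector. This is why $d$ does not enter the ratio.

## 4. Algorithmic Design for Near-Optimal Performance

### 4.1. Failure of RAMS with Many Resources

In period $t$, RAMS draws $K_t$ scenarios for the remaining arrivals. It accepts a feasible request if the reward is at least the average decrease in $V^{\rm hs}$ caused by giving up the required resources.

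**Proposition 1 (Failure of RAMS).** *There are universal constants $c_1>0$ and $k_0$ with the following property. Let $k\ge k_0$, let $s\ge k^2$ be a multiple of $2k$, and let $T=s^2$. There is a network revenue management instance with $d=k+1$, $L=k$ and consumptions in $\{0,1\}^d$ such that, whenever all $K_t\ge12\ln T$,*

$$\overline{\mathrm{Regret}}(B,T)\le \frac{2\sqrt T}{k}\qquad\text{and}\qquad \mathrm{Regret}(B,T;\mathsf{RAMS})\ge c_1\sqrt T .$$

In this instance a group booking needs one seat on each of $k$ equally stocked legs. Selling one seat on one leg displaces a group. Selling one seat on every leg displaces only that same group. RAMS charges the whole cost to the first sale, and so it never begins selling. More scenarios do not help.

### 4.2. Tempered Bid Prices

In the example, the group fare can be divided among the legs in many dual-optimal ways. RAMS in effect uses the division least favorable to the current request. Sampling from $\mu_{b,S}$ takes all nearly optimal prices into account.

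> **Algorithm 1: Tempered Bid Prices (TBP).**
>
> Initialize a ledger $\tilde B_1=B$. For $t=1,\dots,T$, put $n=T-t+1$ and $K=\lceil h\rceil n$.
>
> 1. Simulate $K$ independent scenarios $S^1,\dots,S^K$ of $n-1$ requests each. Independently draw $\lambda^j\sim\mu_{\tilde B_t,S^j}$, and let $\hat\lambda$ be the average of these prices.
> 2. Observe $\theta_t$ and choose $\hat a_t$ to maximize $r(\theta_t,a)-\hat\lambda\cdot c(\theta_t,a)$.
> 3. Take action $\hat a_t$ if the remaining budget permits. Otherwise take the null action.
> 4. In either case, set $\tilde B_{t+1}=\tilde B_t-c(\theta_t,\hat a_t)$.

The ledger may become negative, but the actual budget is never violated. The policy needs only samples from $F$.

Each $\mu_{b,S}$ used by the policy is log-concave on the cube, and the partial derivatives of its log-density are bounded by $T$. It can therefore be sampled to total variation error $\delta$ in time polynomial in $d,m,T$ and $1/\delta$ (Lovász and Vempala 2006). Taking $\delta=1/(\lceil h\rceil T^3)$ changes the expected reward by at most $1$. We analyze exact sampling below.

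#### 4.2.1. Performance Analysis

**Theorem 2 (Dimension-free near-optimality).** *For every $F$, $B$ and $T$,*

$$\mathrm{Regret}(B,T;\mathsf{TBP})\le4\sum_{t=1}^T\mathbb E\,J_{T-t+1}(\tilde B_t)+4d\tau\kappa_T ,\tag{1}$$

*and*

$$\mathrm{Regret}(B,T;\mathsf{TBP})\le80\,h\,\kappa_T^2\,\Big(\overline{\mathrm{Regret}}(B,T)+3d\tau\Big).\tag{2}$$

*Discussion of Theorem 2.* By (2), any regret bound that holds uniformly over budgets and horizons transfers to TBP, up to the stated factor and additive term. It does not matter which policy attains that bound or how its losses are spread over time. In particular, the comparison includes the optimal dynamic program.

For network revenue management with boundedly many legs per itinerary, the bound reads $O(\log^2T)\,(\overline{\mathrm{Regret}}+d)$. On the instance of Proposition 1 with $k$ even and $T=k^6$, TBP has regret $O(T^{1/3}\log^2T)$, whereas RAMS has regret $\Omega(T^{1/2})$.

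**Corollary 1 (Characterization of regret).** *Let $\Gamma=\sup\{nJ_n(b):b\in\mathbb R^d,\ b\le B,\ 1\le n\le T\}$. Then*

$$\frac{\Gamma}{20\,h\,\kappa_T}-2d\tau\ \le\ \overline{\mathrm{Regret}}(B,T)\ \le\ 4\kappa_T\,(\Gamma+d\tau).$$

The left inequality is Theorem 1. The right one is (1), applied to each subproblem. For any fixed $F$, the polynomial growth exponent of the worst-case regret over budgets is therefore that of the worst-case scaled dispersion.

## 5. The Spectrum of Regret in Order Fulfillment

BKK motivate their work by demand that is clustered in space, and they reduce a two-warehouse example to the multisecretary problem. Price dispersion lets us handle any number of warehouses.

**Definition 2.** For $p\ge1$, a distribution $F$ on reward vectors is *$p$-regular* if there is $c_0>0$ such that $F\{r':\|r'-r\|_\infty\le z\}\ge c_0z^p$ for every $r$ in its support and every $z\in(0,1]$.

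The definition allows gaps, atoms and ties between warehouses.

**Theorem 3.** *In online matching with a $p$-regular distribution, there is $C=C(d,p,c_0)$ such that for all $B$ and all $T\ge2$,*

$$\mathrm{Regret}(B,T;\mathsf{TBP})\le\begin{cases}C\log^2T,&p=1,\\ C\,T^{\frac12-\frac1{2p}}(\log T)^{\frac12+\frac1{2p}},&p>1.\end{cases}$$

*Discussion of Theorem 3.* With $p=1+\beta$, these are BKK's single-resource rates. The lower bounds of Zhang (2026a) show that both are optimal, logarithms included, already for $d=1$. The policy does not use $p$, $c_0$ or the location of the gaps.

For example, suppose that demand is supported on finitely many planar polygons, with density bounded below, and that rewards are Lipschitz in location. Then $F$ is $2$-regular, and the regret is $\tilde O(T^{1/4})$. The exponent is attained by uniform demand on two triangles whose tips face each other, with the horizontal coordinate as the reward. This produces BKK's hard distribution for $\beta=1$.

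## 6. Conclusion

The dispersion of a tempered shadow price governs regret for all distributions satisfying Assumption 1. Bidding at the mean of this price is near-optimal, with a ratio that does not involve the number of resources.

The results have three limits. First, Theorem 2 compares with the hardest subproblem, and we do not prove the same bound with $\mathrm{Regret}(B,T)$ in its place. Second, the bound does not distinguish constant from polylogarithmic regret. Third, Assumption 1 excludes arbitrarily small consumptions, which Lueker (1998) and Bray (2025) allow. We leave these questions open.

## References

Abernethy J, Jung YH, Lee C, McMillan A, Tewari A (2019) Online learning via the differential privacy lens. *NeurIPS*.

Agrawal S, Devanur NR (2015) Fast algorithms for online stochastic convex programming. *SODA*.

Arlotto A, Gurvich I (2019) Uniformly bounded regret in the multisecretary problem. *Stochastic Systems* 9(3).

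Besbes O, Kanoria Y, Kumar A (2025) Dynamic resource allocation: Algorithmic design principles and spectrum of achievable performances. *Operations Research*; arXiv:2205.09078.

Bray RL (2025) Logarithmic regret in multisecretary and online linear programs with continuous valuations. *Operations Research*.

Bumpensanti P, Wang H (2020) A re-solving heuristic with uniformly bounded loss for network revenue management. *Management Science* 66(7).

Chen Y, Wang W (2025) Beyond non-degeneracy: Revisiting certainty equivalent heuristic for online linear programming. arXiv:2501.01716.

Jiang J, Ma W, Zhang J (2025) Degeneracy is OK: Logarithmic regret for network revenue management with indiscrete distributions. *Operations Research*; arXiv:2210.07996.

Kalai AT, Vempala S (2006) Simulated annealing for convex optimization. *Mathematics of Operations Research* 31(2).

Li X, Ye Y (2022) Online linear programming: Dual convergence, new algorithms, and regret bounds. *Operations Research* 70(5).

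Lovász L, Vempala S (2006) Fast algorithms for logconcave functions: Sampling, rounding, integration and optimization. *FOCS*.

Lueker GS (1998) Average-case analysis of off-line and on-line knapsack problems. *Journal of Algorithms* 29(2).

McSherry F, Talwar K (2007) Mechanism design via differential privacy. *FOCS*.

Mossel E, Oleszkiewicz K, Sen A (2013) On reverse hypercontractivity. *Geometric and Functional Analysis* 23(3).

Murota K (2003) *Discrete Convex Analysis*. SIAM.

Rakhlin A, Shamir O, Sridharan K (2012) Relax and randomize: From value to algorithms. *NeurIPS*.

Raz R (1998) A parallel repetition theorem. *SIAM Journal on Computing* 27(3).

Talluri K, van Ryzin G (1999) A randomized linear programming method for computing network bid prices. *Transportation Science* 33(2).

Vera A, Banerjee S (2021) The Bayesian prophet: A low-regret framework for online decision making. *Management Science* 67(3).

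Vovk V (1990) Aggregating strategies. *COLT*.

Zhang J (2026a) Tight lower bounds for the multi-secretary problem via Bellman certificates. arXiv:2607.02150.

Zhang J (2026b) Online resource allocation with continuous random consumption: Regret under degeneracy. arXiv:2607.02196.

# Appendix

Appendix A contains three helper lemmas. Appendices B, C, D and E prove Theorem 1, Proposition 1, Theorem 2 and Theorem 3, respectively. Minima and integrals over prices are taken on $[0,1]^d$.

## A. Preliminaries and Helper Lemmas

**Lemma 1.** *For $b\ge0$, we have $V^{\rm hs}(b,S)\le\min D_{b,S}\le V^{\rm hs}(b,S)+d$. For every $b\in\mathbb R^d$, we have $\min D_{b,S}=\min D_{b^+,S}-\|b^-\|_1$.*

*Proof.* Let $b\ge0$. By duality, the linear relaxation of the hindsight problem has value $\inf_{\lambda\ge0}D_{b,S}(\lambda)$. If $\lambda_i\ge1$, Assumption 1 implies that no action using resource $i$ has positive surplus. So $\phi_\theta$ is constant in $\lambda_i$ on $[1,\infty)$, and the infimum is attained in the cube.

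The relaxation has $|S|$ assignment constraints and $d$ budget constraints. A basic optimal solution therefore splits at most $d$ requests. Giving these requests the null action preserves feasibility and loses at most $d$.

Now let $b$ be arbitrary. If $b_i<0$, both $D_{b,S}$ and $D_{b^+,S}$ are nonincreasing in $\lambda_i$. Both are thus minimized on the face where $\lambda_i=1$ for all such $i$. On that face they differ by $\|b^-\|_1$. ∎

**Lemma 2.** *Let $G=D_{b,S}-\min D_{b,S}$.*

*(a) Adding one request to $S$ multiplies the density of $\mu_{b,S}$ by a factor in $[e^{-1/\tau},e^{1/\tau}]$. Replacing one request multiplies it by a factor in $[e^{-2/\tau},e^{2/\tau}]$.*

*(b) $\int G\,d\mu_{b,S}\le d\tau$ and $\int e^{G/(2\tau)}\,d\mu_{b,S}\le2^d$.*

*Proof.* Adding $\theta$ multiplies the density by $e^{-\phi_\theta/\tau}/\int e^{-\phi_\theta/\tau}d\mu_{b,S}$, and $0\le\phi_\theta\le1$. A replacement is a removal followed by an addition. This proves (a).

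For (b), let $\lambda^*$ minimize $G$ and let $0<\alpha<1$. The map $\lambda\mapsto\lambda^*+\alpha(\lambda-\lambda^*)$ sends the cube into itself. By convexity, $G$ is at most $\alpha G(\lambda)$ at the image of $\lambda$. Hence $\int e^{-G/\tau}d\lambda\ge\alpha^d\int e^{-\alpha G/\tau}d\lambda$, that is,

$$\int e^{(1-\alpha)G/\tau}\,d\mu_{b,S}\le\alpha^{-d}.$$

Taking $\alpha=1/2$ gives the second claim. Jensen's inequality and $\alpha\uparrow1$ give the first. ∎

The next lemma is the key step in the lower bound.

**Lemma 3 (Early arrivals reveal little).** *Let $X_1,\dots,X_{n-1}$ be i.i.d. Let $u_1,\dots,u_m$ be symmetric functions of these variables with values in $[\xi,\xi e^\kappa]$, where $\xi>0$ and $\kappa\ge1$. Suppose that changing one argument changes each $u_a$ by a factor of at most $e^\varepsilon$, where $h\varepsilon\le\ln2$. Then for every integer $0\le k\le n/(4h\kappa)$,*

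$$\mathbb E\,\min_a\mathbb E[u_a\mid X_1,\dots,X_k]\ \ge\ \tfrac14\min_a\mathbb E\,u_a .$$

*Proof.* Put $s=\log_2m=h-1\ge1$. Fix $a$ and let $M_j=\mathbb E[u_a\mid X_1,\dots,X_j]$.

Fix $j<k$ and any values of $X_1,\dots,X_j$. Write $q(X_{j+1})=M_{j+1}/M_j$. Then $\mathbb Eq=1$, and the stability hypothesis gives $q\ge e^{-\varepsilon}$.

Since $k\le n/8$, at least $n-k\ge7n/8$ variables remain. Tilt their product law by the density $u_a/M_j$. This density is at most $e^\kappa$, so the tilted law has relative entropy at most $\kappa$. By symmetry, every one-variable marginal of the tilted law has density $q$. Relative entropy with respect to a product law is at least the sum of the marginal relative entropies. Therefore

$$\mathbb E[q\ln q]\le\frac{8\kappa}{7n}.\tag{3}$$

Consider $g_1(y)=y^{-s}-1+s(y-1)$ and $g_2(y)=y\ln y-y+1$. Both vanish at $y=1$, as do their first derivatives. For $y\ge e^{-\varepsilon}$,

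$$g_1''(y)/g_2''(y)=s\,h\,y^{-h}\le2sh .$$

So $g_1\le2sh\,g_2$ on this range, and (3) gives $\mathbb E\,q^{-s}\le1+16sh\kappa/(7n)$. This bound holds for every history. Iterating it over $j<k$ yields

$$\mathbb E\,(M_0/M_k)^s\le\exp\Big(\frac{16sh\kappa k}{7n}\Big)\le e^{4s/7}\le2^s .$$

Let $Z$ be the largest of the ratios $M_0/M_k$ over the $m$ functions. Then $\mathbb EZ^s\le m2^s=4^s$, so $\mathbb EZ\le4$ and $\mathbb E[1/Z]\ge1/4$. The lemma follows because $\min_a\mathbb E[u_a\mid X_1,\dots,X_k]\ge Z^{-1}\min_a\mathbb Eu_a$. ∎

## B. Proof of Theorem 1

Fix a feasible policy $\pi$ for budget $b^+$ and horizon $n$. Let $a_t$ be its actions, $R$ its total reward, and $S=(\theta_1,\dots,\theta_n)$. Given $S$, draw $\lambda\sim\mu_{b,S}$ independently of the policy's randomization.

*Step 1: Regret bounds the total loss.* Total consumption is at most $b^+$, so

$$\sum_{t=1}^n\ell_{\theta_t}(a_t,\lambda)\le D_{b^+,S}(\lambda)-R\le D_{b,S}(\lambda)+\|b^-\|_1-R .$$

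Taking expectations and applying Lemmas 2(b) and 1 gives

$$\sum_{t=1}^n\mathbb E\,\ell_{\theta_t}(a_t,\lambda)\le\mathrm{Regret}(b^+,n;\pi)+d\tau+d.\tag{4}$$

*Step 2: Every early action has a large loss.* Put $\xi=L/n$. For a list $S'$ of $n-1$ requests, define

$$u_{\theta,a}(S')=\xi+\int\ell_\theta(a,\lambda')\,\mu_{b,S'}(d\lambda').$$

These functions are symmetric and take values in $[\xi,(2n+1)\xi]$. By Lemma 2(a), for each fixed $\theta$ they satisfy the hypotheses of Lemma 3 with $\kappa=\kappa_n$ and $\varepsilon=2/\tau\le1/(2h)$.

Let $k=\lfloor n/(4h\kappa_n)\rfloor$, so that $k+1\le n$. Fix $t\le k+1$, and let $S_{-t}$ be $S$ with $\theta_t$ removed. Given $\theta_1,\dots,\theta_t$, the action $a_t$ is independent of later arrivals. Apply Lemma 3 conditionally on $\theta_t$, with $t-1$ revealed variables:

$$\mathbb E\,u_{\theta_t,a_t}(S_{-t})\ \ge\ \mathbb E\,\min_a\mathbb E[u_{\theta_t,a}(S_{-t})\mid\theta_1,\dots,\theta_t]\ \ge\ \tfrac14J_n(b).$$

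By Lemma 2(a), $\mu_{b,S}\ge e^{-1/\tau}\mu_{b,S_{-t}}$. Since $e^{-1/\tau}\ge4/5$,

$$\mathbb E\,\ell_{\theta_t}(a_t,\lambda)\ \ge\ e^{-1/\tau}\big(\tfrac14J_n(b)-\xi\big)\ \ge\ \tfrac15J_n(b)-\xi .$$

*Step 3: Summation.* Losses are nonnegative, so we may keep only the first $k+1$ terms of (4). This gives

$$\frac{nJ_n(b)}{20h\kappa_n}-L\le\mathrm{Regret}(b^+,n;\pi)+d\tau+d .$$

Finally, $L+d\le d\tau$, and $\pi$ was arbitrary. ∎

## C. Proof of Proposition 1

The resources are $0,1,\dots,k$. Put $y=2s/k$, $B_0=T/2-s$ and $B_1=\dots=B_k=y$. The requests are as follows.

| Request | Probability | Reward | Resources used |
|---|---|---|---|
| Local | $1/2$ | $1/8$ | $0$ |
| Connecting, type $i\in\{1,\dots,k\}$ | $1/(ks)$ each | $1/8$ | $0$ and $i$ |
| Group | $1/2-1/s$ | $1$ | $1,\dots,k$ |

*A good policy for every subproblem.* Fix a budget $0\le b\le B$ and a horizon. Reject all groups, and accept all other requests whenever feasible. If there are $N_0$ local requests and $N_i$ connecting requests of type $i$, this policy serves

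$$\min\Big\{\lfloor b_0\rfloor,\ N_0+\sum_{i=1}^k\min\{N_i,\lfloor b_i\rfloor\}\Big\}$$

of them. No feasible solution serves more. Groups contribute at most $b_1\le y$ to the hindsight value. Hence $\overline{\mathrm{Regret}}(B,T)\le y=2\sqrt T/k$.

*The decisions of RAMS.* Removing one unit of resource $0$ lowers $V^{\rm hs}$ by at most $1/8$. So RAMS accepts every feasible local request. Until it accepts a connecting request, resources $1,\dots,k$ have a common remaining level $y'\le y$.

Suppose that a connecting request arrives in period $t\le T/2$ in such a state, with $y'\ge1$ and $1\le b_0\le(T-t)/2$. Call a scenario *busy* if it contains at least $b_0$ local requests and at least $y$ groups. The first condition has probability at least $1/2$, and the second has probability tending to $1$ as $k\to\infty$. For large $k$, a scenario is therefore busy with probability at least $0.4$.

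In a busy scenario, the future hindsight value is $b_0/8+y'$ after rejection and $(b_0-1)/8+y'-1$ after acceptance. Including the current reward, the advantage of accepting is $-1$. In any other scenario the advantage is at most $1/8$. So RAMS accepts only if at most $1/9$ of its scenarios are busy. By Hoeffding's inequality, this has probability at most $e^{-K_t/6}\le T^{-2}$.

*A costly event.* Let $Z_t$ count the local requests in the first $t$ periods. Define three events.

- $\mathcal E_1$: $|Z_t-t/2|\le s$ for all $t\le T/2$.
- $\mathcal E_2$: at most $T/4-4s$ local requests arrive in the second half of the horizon.
- $\mathcal E_3$: each connecting type appears at most $y$ times in total, and at least $s/4$ connecting requests arrive in the first half.

Kolmogorov's inequality gives $\mathbb P(\mathcal E_1)\ge7/8$. The event $\mathcal E_2$ is independent of $\mathcal E_1$. By the central limit theorem, its probability tends to a positive constant as $k\to\infty$. Chernoff bounds give $\mathbb P(\mathcal E_3^c)\le ke^{-k/3}+e^{-s/16}$.

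On $\mathcal E_1$, as long as no connecting request has been accepted, the remaining amount of resource $0$ after period $t\le T/2$ is

$$B_0-Z_t\in[\,T/4-2s,\ (T-t)/2\,].$$

The analysis above therefore applies whenever a feasible connecting request arrives. By a union bound, the probability that $\mathcal E_1$ occurs and RAMS accepts a connecting request in the first half is at most $1/T$. Thus, for large $k$ and with probability at least a universal positive constant, all three events occur and RAMS rejects every connecting request in the first half.

On this event there are at most $T/2-3s$ local and $2s$ connecting requests, and the hindsight solution can serve all of them. RAMS misses at least $s/4$ of them and earns at most $y$ from groups. Its loss is at least $s/32-2s/k\ge s/64$ when $k\ge128$. The loss is nonnegative on every other sample path, which completes the proof. ∎

## D. Proof of Theorem 2

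We use the potential

$$\Psi(b,S)=-\tau\ln\int e^{-D_{b,S}(\lambda)/\tau}\,d\lambda .$$

The cube has volume one, so Lemma 1 gives $\Psi(B,S)\ge\min D_{B,S}\ge V^{\rm hs}(B,S)$.

*Step 1: The cost of one action.* Let $S$ consist of $S'$ and one more request $\theta$. For any action $a$,

$$r(\theta,a)+D_{b-c(\theta,a),S'}(\lambda)=D_{b,S}(\lambda)-\ell_\theta(a,\lambda).$$

Exponentiating and integrating gives

$$\Psi(b,S)-r(\theta,a)-\Psi(b-c(\theta,a),S')=\tau\ln\int e^{\ell_\theta(a,\lambda)/\tau}\,\mu_{b,S}(d\lambda).$$

We have $0\le\ell_\theta/\tau\le1/2$, and $e^x\le1+1.3x$ on $[0,1/2]$. Using Lemma 2(a) and $1.3e^{1/\tau}\le2$, we obtain

$$\Psi(b,S)-r(\theta,a)-\Psi(b-c(\theta,a),S')\le2\int\ell_\theta(a,\lambda)\,\mu_{b,S'}(d\lambda).\tag{5}$$

*Step 2: Simulation error.* Condition on $\tilde B_t$ and $\theta_t$, and let $n=T-t+1$. Let $p_a$ be the mean of $\ell_{\theta_t}(a,\lambda)$ under $\nu_{\tilde B_t,n}$, and let $\hat p_a$ be its average over the $K$ sampled prices. The action $\hat a_t$ minimizes $\hat p_a$.

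Since $e^{-x}\le1-x/2$ on $[0,1]$ and $0\le\ell\le2L$, each action satisfies

$$\mathbb E\exp\Big(\frac K{2L}\big(\tfrac12p_a-\hat p_a\big)\Big)\le1 .$$

Summing over actions and applying Jensen's inequality gives $\mathbb E\max_a(\tfrac12p_a-\hat p_a)\le2L\ln m/K$. Therefore

$$\mathbb E\,p_{\hat a_t}\le2\,\mathbb E\min_a\hat p_a+\frac{4L\ln m}K\le2\min_ap_a+\frac\tau n.\tag{6}$$

*Step 3: Telescoping.* Apply (5) in period $t$ with $b=\tilde B_t$, $a=\hat a_t$ and $S'=(\theta_{t+1},\dots,\theta_T)$. This list is independent of $(\tilde B_t,\theta_t,\hat a_t)$. By (6), the expected right side of (5) is at most $4\,\mathbb EJ_n(\tilde B_t)+2\tau/n$. Summing over $t$ gives

$$\mathbb E\,V^{\rm hs}\le\mathbb E\Big[\sum_{t}r(\theta_t,\hat a_t)+\Psi(\tilde B_{T+1},\emptyset)\Big]+4\sum_{t}\mathbb EJ_{T-t+1}(\tilde B_t)+2\tau\kappa_T.\tag{7}$$

For real $x$, we have $\int_0^1e^{-xz}dz\ge e^{x^-}/(1+|x|)$. Every coordinate of $\tilde B_{T+1}$ has absolute value at most $LT\le\tau T$. Hence

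$$\Psi(\tilde B_{T+1},\emptyset)\le-\|\tilde B_{T+1}^-\|_1+d\tau\kappa_T.\tag{8}$$

*Step 4: Blocked actions.* The actual remaining budget is always at least the ledger. So if $\hat a_t$ is blocked, it uses some resource $i$ with $\tilde B_{t+1,i}<0$.

Fix $i$, and consider the periods in which $\hat a_t$ uses resource $i$ and $\tilde B_{t+1,i}<0$. Each such period after the first lowers an already negative entry by at least $1$. There are therefore at most $1+\tilde B_{T+1,i}^-$ of them. Since rewards are at most $1$, the actual reward of TBP is at least

$$\sum_tr(\theta_t,\hat a_t)-\|\tilde B_{T+1}^-\|_1-d .$$

Combining this with (7) and (8) proves (1), because $2\tau\kappa_T+d\tau\kappa_T+d\le4d\tau\kappa_T$.

*Step 5: Comparison with the optimal policy.* We always have $0\le\tilde B_t^+\le B$. Theorem 1 therefore gives

$$J_n(\tilde B_t)\le\frac{20h\kappa_T}{n}\big(\overline{\mathrm{Regret}}(B,T)+2d\tau\big).$$

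Substituting this in (1) and using $\sum_{n\le T}1/n\le\kappa_T$ proves (2). ∎

## E. Proof of Theorem 3

We show that for every $n\ge3$ and $b\in\mathbb R^d$,

$$J_n(b)\le C\epsilon^{1+1/p},\qquad\text{where }\ \epsilon=\sqrt{\ln n/n}.\tag{9}$$

Since $J_1,J_2\le2$, the theorem then follows by summing in (1). Constants depend only on $d,p,c_0$ and may change from line to line. As in BKK and Zhang (2026b), we bound the mass of doubtful requests and the loss on each one. Step 2 uses the discrete convexity of matching duals (cf. Murota 2003), in a form we verify directly.

Label the null action $0$ and set $r_0=\lambda_0=0$. Let $e_i$ be the $i$th unit vector, with $e_0=0$. Then

$$\ell_r(i,\lambda)=\max_j\,(r_j-r_i+\lambda_i-\lambda_j).$$

Put $g(\lambda)=f(\lambda)+\lambda\cdot b/(n-1)$.

*Step 1: Typical prices are nearly stationary.* Each $\phi_r$ is $1$-Lipschitz in the sup norm. Let $S$ consist of $n-1$ independent requests, and let $\Delta=D_{b,S}/(n-1)-g$. Apply Hoeffding's inequality to every pair of points in the grid $\{0,1/n,\dots,1\}^d$, and extend to the cube using the fact that $\Delta$ is $2$-Lipschitz. With probability at least $1-1/n$,

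$$|\Delta(\lambda)-\Delta(\lambda')|\le C\big(\epsilon\|\lambda-\lambda'\|_\infty+1/n\big)\quad\text{for all }\lambda,\lambda'.$$

By Lemma 2(b) and Markov's inequality, a draw from $\mu_{b,S}$ minimizes $D_{b,S}$ to within $2\tau(d\ln2+\ln n)$ with probability at least $1-1/n$. Hence, for a suitable constant $C_1$, the set

$$\mathcal G=\big\{\lambda:\ g(\lambda)-g(\lambda')\le C_1(\epsilon\|\lambda-\lambda'\|_\infty+\epsilon^2)\ \text{ for all }\lambda'\in[0,1]^d\big\}$$

has $\nu_{b,n}(\mathcal G)\ge1-2/n$. This set is deterministic, compact and nonempty.

*Step 2: Few requests are doubtful.* Let $\lambda^*$ minimize $g$ on the cube. The subgradients of $f$ at $\lambda^*$ are the vectors $-\mathbb Ee_I$, where $I$ is a possibly randomized choice of an optimal action for $r\sim F$ at price $\lambda^*$. By first-order optimality, we can choose $I$ so that $\gamma=b/(n-1)-\mathbb Ee_I$ satisfies $\gamma\cdot(\lambda-\lambda^*)\ge0$ throughout the cube. Note that

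$$\mathbb E\,\ell_r(I,\lambda)=g(\lambda)-\gamma\cdot\lambda-\mathbb E\,r_I.\tag{10}$$

Fix $\lambda\in\mathcal G$ and $z>0$. Put $v=\lambda-\lambda^*$, with $v_0=0$. Sort $v_0,\dots,v_d$ and shorten to $z$ every gap between consecutive values that exceeds $z$, keeping coordinate $0$ at zero. Call the result $w$. Then $\|w\|_\infty\le dz$, each $w_i$ lies between $0$ and $v_i$, and

$$\min\{v_i-v_j,z\}\le w_i-w_j\le v_i-v_j\quad\text{whenever }v_i\ge v_j.\tag{11}$$

In particular, $\lambda-w$ and $\lambda^*+w$ lie in the cube, so $\gamma\cdot w\ge0$.

If $i$ is optimal for $r$ at $\lambda^*$, then $\ell_r(i,\lambda)=\max_j(v_i-v_j-\sigma_j)$ for numbers $\sigma_j\ge0$ that do not depend on $\lambda$. Replace $v$ by $v-w$. By (11), each term either becomes nonpositive or falls by at least $z$. Thus $\ell_r(i,\lambda-w)\le(\ell_r(i,\lambda)-z)^+$. Using (10) and the definition of $\mathcal G$,

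$$\mathbb E\min\{\ell_r(I,\lambda),z\}\le g(\lambda)-g(\lambda-w)-\gamma\cdot w\le C(\epsilon z+\epsilon^2).\tag{12}$$

*Step 3: Each doubtful request costs little.* Define

$$U(r)=\min_i\max_{\lambda\in\mathcal G}\ell_r(i,\lambda).$$

This function is $2$-Lipschitz in the sup norm and lies in $[0,2]$. By Step 1, $J_n(b)\le\mathbb EU+4/n$.

For each ordered pair $(i,j)$, choose $\lambda^{ij}\in\mathcal G$ to maximize $\lambda_i-\lambda_j$. Then $U(r)\le\max_{i,j}\ell_r(I,\lambda^{ij})$. Summing (12) over these $(d+1)^2$ prices gives

$$\mathbb E\min\{U,z\}\le C(\epsilon z+\epsilon^2)\quad\text{for all }z>0 .$$

Let $z^*$ be the maximum of $U$ on the support of $F$. If $z^*=0$, then (9) is immediate. Otherwise, $U\ge z^*/2$ on the ball of radius $z^*/4$ around a maximizer. By $p$-regularity,

$$\frac{z^*}{2}\,c_0\Big(\frac{z^*}{4}\Big)^p\le\mathbb EU\le C(\epsilon z^*+\epsilon^2).$$

Either $z^*\le\epsilon$, or this inequality gives $(z^*)^p\le C\epsilon$. Since $\epsilon\le1$ and $p\ge1$, in both cases $z^*\le C\epsilon^{1/p}$. Therefore $\mathbb EU\le C\epsilon^{1+1/p}$, which proves (9). ∎
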